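\documentclass[letterpaper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Subquadratic Deterministic Johnson-Lindenstrauss Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With randomness, any $n$ points in $\R^d$ can be embedded into dimension $O(\eps^{-2}\log n)$ with distortion $1+\eps$ in time nearly linear in $n$. Deterministic algorithms for this task, beginning with [Engebretsen-Indyk-O'Donnell, SODA 2002] and [Sivakumar, STOC 2002], examine every pair of points and take time at least $n^2$. We give a deterministic algorithm with the same target dimension whose running time is $n^{2-\Omega(1/\log(1/\eps))}\cdot d$, up to factors polynomial in $1/\eps$ and $\log(nd)$. For target dimension $O(\eps^{-3}\log n)$, the exponent of $n$ is an absolute constant below $2$. The main tool is a pessimistic estimator that protects every pair but can be evaluated in less time than it takes to list the pairs.
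\end{abstract}

\section{Introduction}
We study the following form of a lemma of Johnson and Lindenstrauss.

\begin{lemma}[JL Lemma \cite{JL84}]
Let $X\subset\R^d$ have $n$ points and let $0<\eps<1/2$. There is a matrix $A$ with $O(\eps^{-2}\log n)$ rows such that
\begin{equation}\label{eq:jl}
(1-\eps)\|x-y\|^2\le\|Ax-Ay\|^2\le(1+\eps)\|x-y\|^2\qquad\text{for all }x,y\in X.
\end{equation}
\end{lemma}

We call a matrix satisfying \eqref{eq:jl} an \emph{$\eps$-embedding} of $X$. The number of rows is optimal except for very small $\eps$ \cite{LN17}; see \cite{Jain26} for the full range. A scaled random sign matrix works with high probability \cite{Ach03}, and it can be applied to $X$ in time nearly linear in $n$.

There are two established ways to remove the randomness, and both stop at time $n^2$. One is to draw $A$ from a small explicit family, such as that of Kane and Nelson \cite{KN10}, and try the members in turn. No improvement in seed length can make this subquadratic, because a family that serves every $n$-point set has at least $n$ members and each trial reads the input.\footnote{Given $n-1$ matrices with fewer than $d$ rows, take the origin together with a non-zero kernel vector of each. Every one of the matrices fails on this set.} The other is the method of conditional expectations, used by Engebretsen, Indyk, and O'Donnell \cite{EIO02}. It maintains one term for each of the $\binom n2$ differences.

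We show that quadratic time is not needed. As far as we know, the following is the first subquadratic deterministic algorithm for the JL lemma.

\begin{theorem}[Main Theorem]\label{thm:main}
There is an absolute constant $c>0$ and a deterministic algorithm with the following guarantee. Given $X\subset\R^d$ with $|X|=n$, and given $0<\eps<1/2$ and $K\ge2$, it outputs an $\eps$-embedding of $X$ with $O(K\eps^{-2}\log n)$ rows using
\[
n^{2-c\theta}\cdot d\cdot\bigl(\eps^{-1}\log(nd)\bigr)^{O(1)}
\]
arithmetic operations, where $\theta=\log K/\log(K/\eps)$.
\end{theorem}

Taking $K=2$ gives the dimension of the JL lemma with exponent $2-c/\log(2/\eps)$. Taking $K=1/\eps$ gives dimension $O(\eps^{-3}\log n)$ with exponent $2-c/2$.

The proof resolves a conflict between two degrees. A polynomial of low degree in $x-y$ can be summed over many pairs quickly, since it is an inner product of a short vector depending on $x$ with one depending on $y$. A low moment, however, cannot rule out one bad pair among $n^2$. We therefore group the pairs into \emph{tiles} of $g^2$ pairs. Within a tile we sum a low power of the error, just high enough to expose one bad pair in $g^2$. We then raise each tile sum, as a number, to a high power, and add the results. Minkowski's inequality shows that this quantity is a pessimistic estimator, and rectangular matrix multiplication supplies all the tile sums at once.

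This argument controls additive error. To obtain relative error, we cluster $X$ so that the clusters predict most distances up to a constant factor. A first, coarse run of the algorithm then lets us find the exceptional pairs.

\paragraph{Implication for deterministic algorithms.} Fix $\eps$ and suppose $d=n^{o(1)}$. A deterministic subquadratic algorithm for a Euclidean approximation problem may now begin by passing to dimension $O(\log n)$, as randomized algorithms do. Also, embedding $n$ unit vectors together with the origin gives a factorization of rank $O(\log n)$ that is within $3\eps$ of their Gram matrix in every entry. It is found, without randomness, in fewer operations than that matrix has entries.

\paragraph{What is not proved.} We do not settle the question left by \cite{KN10,KMN11} of an explicit JL family with seed length $O(\log(d/\delta))$ for failure probability $\delta$. Our algorithm reads $X$ before choosing $A$, and $A$ need not be sparse. The constant $c$ is small, so the running time remains far from the nearly linear randomized bound.

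\section{Related Work}
We draw on work about removing randomness from the JL lemma, and on work about all-pairs problems in subquadratic time.

\subsection{Works on removing randomness from the JL lemma}
The closest earlier result is that of \cite{EIO02}. It preserves the lengths of $N$ given vectors in time $Nd(\eps^{-1}\log N)^{O(1)}$, and preserves distances by taking $N=\binom n2$. Sivakumar \cite{Siv02} obtained a polynomial time algorithm from generators for small space. Bhargava and Kosaraju \cite{BK05} refined the running time, and Dadush, Guzm\'an, and Olver \cite{DGO18} gave a deterministic algorithm that outputs a sparse matrix. All of these treat the differences as separate inputs. Pessimistic estimators are due to Raghavan \cite{Rag88}.

For oblivious families, \cite{KN10} showed that the sparse transform needs only bounded independence. Kane, Meka, and Nelson \cite{KMN11} achieved seed length $O(\log d+\log(1/\delta)\log(\log(1/\delta)/\eps))$. Both papers reduce the dimension in stages and use lower moments while the dimension is large. We borrow that schedule in Section~\ref{sec:additive}. For the particular set of sparse vectors there are fully explicit matrices; see \cite{KM26}.

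\subsection{Works on all-pairs problems}
Grouping the inputs and summing a polynomial over pairs of groups by fast matrix multiplication is the method of Valiant \cite{Val15} and of Abboud, Williams, and Yu \cite{AWY15}. Deterministic versions appear in \cite{CW16,KKKO20,ACW20}. These algorithms search fixed data for an unusual pair. Lemma~\ref{lem:sums}, and Step~2 in the proof of Theorem~\ref{thm:poly}, are instances of their method. Our contribution is an estimator that lets the method steer a random process so that no unusual pair arises.

The greedy clustering in Section~\ref{sec:clusters} is a batched version of quorum clustering \cite{CDHKS05}. The appendix uses the merge-and-reduce scheme familiar from \cite{Mat95}.

\section{Conventions and Notation}
Logarithms are to base $2$, and $\|\cdot\|$ is the Euclidean norm. For a random variable $Z$ we write $\|Z\|_r=(\E|Z|^r)^{1/r}$. Arithmetic operations, comparisons, and square roots of reals have unit cost; rounding is applied only to parameters. By adding points if necessary, we assume $n$ exceeds an absolute constant.

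\begin{definition}
For a matrix $A$ and a vector $z$, let $\err(A,z)=\bigl|\|Az\|^2-\|z\|^2\bigr|$.
\end{definition}

\begin{definition}
Let $R(D,\ell)=\binom{D+\ell}{\ell}$, the number of monomials of degree at most $\ell$ in $D$ variables.
\end{definition}

We will use the bounds
\begin{equation}\label{eq:rank}
R(D,\ell+1)\le(D+1)R(D,\ell),\qquad R(D,\ell)\le\bigl(3(1+D/u)\bigr)^u\quad(u\ge\ell,\ u>0).
\end{equation}
The second holds at $u=\ell$ by the usual estimate for binomial coefficients, and its right side increases with $u$. We also need two known results.

\begin{lemma}[Bonami \cite{Bon70}]\label{lem:bonami}
If $\sigma$ is a uniform sign, $a,b\in\R$, and $r\ge2$, then $\|a+\sigma b\|_r^2\le a^2+(r-1)b^2$.
\end{lemma}

\begin{lemma}[Coppersmith \cite{Cop82}; see also \cite{Wil14}]\label{lem:cop}
An $N\times\lceil N^{0.1}\rceil$ matrix can be multiplied by a $\lceil N^{0.1}\rceil\times N$ matrix in $N^2(\log N)^{O(1)}$ arithmetic operations.
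\end{lemma}

\section{Warmup: A polynomial estimator}
We first recover the quadratic time bound of \cite{EIO02}, using an estimator built from a polynomial of degree $4$. The main proof uses the same polynomial.

Fix $k$, $D$, and an integer $r$ with $2\le r\le k/10$. We choose a matrix $S\in\{-1,1\}^{k\times D}$ one entry at a time, row by row. In \emph{state} $(i,j)$, the rows $S_1,\dots,S_{i-1}$ and the first $j$ entries of row $i$ have been chosen. For $z\in\R^D$, put
\[
s=\sum_{l\le j}S_{il}z_l,\qquad v=\sum_{l>j}z_l^2,\qquad M=\sum_{a<i}\langle S_a,z\rangle^2+s^2+v-i\|z\|^2,
\]
and define
\[
Y(z)=M^2+10r\,(s^2v+v+k-i)+100r^2 .
\]
In every state, $Y$ is a positive polynomial in $z$ of degree at most $4$.

\begin{lemma}\label{lem:Y}
Let $\|z\|\le1$.
\begin{enumerate}
\item[(a)] In state $(1,0)$ we have $Y(z)\le20rk$. In state $(k,D)$ we have $Y(z)\ge k^2\,\err(S/\sqrt k,z)^2$.
\item[(b)] Passing from state $(i,D)$ to state $(i+1,0)$ does not increase $Y(z)$.
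\item[(c)] If $j<D$ and the next entry is a uniform sign, then the new value $Y'(z)$ satisfies $\|Y'(z)\|_r\le Y(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially $M=s=0$ and $v\le1$, so $Y\le10rk+100r^2\le20rk$. At the end $M=\|Sz\|^2-k\|z\|^2$. This proves (a). In (b), $M$ is unchanged, while $s^2v+v+k-i$ changes from $k-i$ to $\|z\|^2+k-i-1$.

For (c), let $\sigma$ be the new entry, $w=z_{j+1}$, and $v'=v-w^2\in[0,1]$. Then $s$ becomes $s+\sigma w$ and $M$ becomes $M+2\sigma sw$. Thus $Y'=a+\sigma b$, where
\[
a=M^2+4s^2w^2+10r\bigl((s^2+w^2)v'+v'+k-i\bigr)+100r^2,\qquad b=2sw(2M+10rv').
\]
Subtracting gives
\[
Y-a=(10r-4)s^2w^2+10rw^2(1-v')\ge(10r-4)s^2w^2 .
\]
By Cauchy-Schwarz, $(2M+10rv')^2\le5(M^2+100r^2)\le5a$, so $b^2\le20s^2w^2a$. Lemma~\ref{lem:bonami} now yields
\[
\|Y'\|_r\le\sqrt{a^2+20(r-1)s^2w^2a}\le a+10(r-1)s^2w^2\le Y. \qedhere
\]
\end{proof}

\begin{theorem}[\cite{EIO02}]
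Given $N\ge4$ unit vectors in $\R^D$, a matrix $A$ with $O(\eps^{-2}\log N)$ rows and $\err(A,z)\le\eps$ for each of them can be found deterministically in $ND(\eps^{-1}\log N)^{O(1)}$ operations.
\end{theorem}
\begin{proof}
Take $r=\lceil\log N\rceil$ and $k=\lceil40r/\eps^2\rceil$. Choose each entry to minimize $\sum_zY(z)^r$, updating $s$, $v$, and $M$ as we go. By Lemma~\ref{lem:Y} the sum never increases. At the end, each $z$ therefore has
\[
k^2\err(S/\sqrt k,z)^2\le N^{1/r}\cdot20rk\le\eps^2k^2 . \qedhere
\]
\end{proof}

\section{Proof of Main Theorem}
In this section we allow polynomial dependence on $d$. The appendix makes it linear. We use three lemmas, proved in Sections~\ref{sec:clusters}, \ref{sec:sums}, and \ref{sec:additive}.

The first rescales the differences so that none is long and few are very short. Let $h=\lceil n^{0.4}\rceil$.

\begin{lemma}\label{lem:clusters}
In $O(n^{1.6}d)$ operations one can find disjoint sets $C_1,\dots,C_m\subset X$ of size $h$, centers $c_a$, and radii $\rho_a>0$ with the following properties.
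\begin{enumerate}
\item[(a)] The sets cover all but $O(n^{0.9})$ points, and $\|y-c_a\|\le\rho_a$ for $y\in C_a$.
\item[(b)] Put $X_a=C_a\cup\dots\cup C_m$, and for $x\in X_a$ and $y\in C_a$ put
\[
z(a,x,y)=\frac{x-y}{\|x-c_a\|+\rho_a}.
\]
Only $O(n^{1.9})$ triples $(a,x,y)$ have $\|z(a,x,y)\|\le1/6$.
\end{enumerate}
\end{lemma}

Let $\cZ$ be the family of vectors $z(a,x,y)$, indexed by triples. It is never written out. It has at most $n^2$ members, each of norm at most $1$. Any two clustered points occur, in some order, as $x,y$ in a triple. Alongside $\cZ$ we keep an explicit \emph{list} $\cL$ of $O(n^{1.9})$ unit vectors, which may be empty.

Given an integer $1\le g\le n^{0.01}$, split each $X_a$ into $\lceil|X_a|/g\rceil$ groups and each $C_a$ into $\lceil h/g\rceil$ groups, all of size at most $g$. A \emph{tile} is either a subfamily $\{z(a,x,y):x\in I,\ y\in J\}$, where $I$ is a group of $X_a$ and $J$ is a group of $C_a$, or a single member of $\cL$. The tiles partition $\cZ\cup\cL$. Each has at most $g^2$ members, and there are $O(n^2/g^2)$ of them.

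\begin{lemma}\label{lem:sums}
Let $B$ be a $D\times d$ matrix with $D\le d$. Let $P$ be a polynomial on $\R^D$ of degree at most $\ell\le4\log n$, given by its coefficients, and suppose $R(D,\ell)\le n^{0.03}(D+1)^4$. Then the sums $\sum_{z\in T}P(Bz)$, for all tiles $T$, can be computed in $n^2g^{-2}(d\log n)^{O(1)}$ operations.
\end{lemma}

\begin{lemma}\label{lem:additive}
Let $0<\eta<1/2$, let $\tau\ge2$ be an integer, and put $\beta=\log\tau/\log(\tau/\eta)$. One can deterministically find a matrix $A$ with at most $\min\{d,\,O(\tau^4\eta^{-2}\log n)\}$ rows such that $\err(A,z)\le\eta$ for all $z\in\cZ\cup\cL$, in $n^{2-\Omega(\beta)}(d\log n)^{O(1)}$ operations.
\end{lemma}

\begin{theorem}\label{thm:poly}
Theorem~\ref{thm:main} holds with the operation count replaced by $n^{2-\Omega(\theta)}(d\log n)^{O(1)}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:clusters}. Call $z\in\cZ$ \emph{short} if $\|z\|^2\le1/200$. A small additive error is already a small relative error for vectors that are not short, so the task is to find the short ones.

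\emph{Step 1: a coarse embedding.} Apply Lemma~\ref{lem:additive} with $\cL$ empty, $\eta=1/200$, and $\tau=2$. This gives a matrix $A_0$ with $k_0=O(\log n)$ rows.

\emph{Step 2: finding the short vectors.} For a small absolute constant $\gamma_0>0$, let
\[
g=\lfloor n^{\gamma_0}\rfloor,\qquad\ell=\lceil240\gamma_0\log n\rceil,\qquad P(w)=(1-\|w\|^2/2)^\ell .
\]
By \eqref{eq:rank} with $u=1000\gamma_0\log n$, we have $R(k_0,2\ell)\le n^{O(\gamma_0\log(1/\gamma_0))}\le n^{0.03}$. So Lemma~\ref{lem:sums} computes $\sum_{z\in T}P(A_0z)$ for every tile $T$. Flag the tiles whose sum is at least $0.995^\ell$.

Every term is non-negative, since $\|A_0z\|^2\le1.005$. A short $z$ has $\|A_0z\|^2\le0.01$ and hence $P(A_0z)\ge0.995^\ell$. Its tile is therefore flagged.

If instead $\|z\|>1/6$, then $\|A_0z\|^2>0.022$ and $P(A_0z)<0.989^\ell$. Because $(0.995/0.989)^{120}>2$, we have $g^2\cdot0.989^\ell<0.995^\ell$. Thus every flagged tile contains a vector of norm at most $1/6$, and by Lemma~\ref{lem:clusters}(b) only $O(n^{1.9})$ tiles are flagged. Scanning them finds all short vectors in $O(n^{1.92}d)$ operations.

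Let $\cL$ consist of the unit vectors $(x-y)/\|x-y\|$ for which $x\ne y$ and either some $z(a,x,y)$ is short or one of $x,y$ is unclustered. By Lemma~\ref{lem:clusters}, $|\cL|=O(n^{1.9})$.

\emph{Step 3: the final embedding.} Apply Lemma~\ref{lem:additive} with this $\cL$, with $\eta=\eps/200$, and with $\tau=\lceil K^{1/4}\rceil$. The resulting matrix $A$ has $O(K\eps^{-2}\log n)$ rows. Every pair represented in $\cL$ satisfies \eqref{eq:jl}. For any other pair, $x-y$ is a multiple of some $z\in\cZ$ that is not short. Then $\err(A,z)\le\eps/200<\eps\|z\|^2$, which again gives \eqref{eq:jl}.

Steps 1 and 2 take $n^{2-\Omega(1)}(d\log n)^{O(1)}$ operations, and $\theta\le1$. In Step 3, since $K/\eps\ge4$,
\[
\beta\ge\frac{\frac14\log K}{\frac14\log K+\log(200/\eps)}\ge\frac{\theta}{20}.
\]
This gives the stated count.
\end{proof}

\section{A clustering with few short differences}\label{sec:clusters}
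\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
Split $X$ arbitrarily into at most $\lceil\sqrt n\rceil$ batches of size at most $\lceil\sqrt n\rceil$. Process each batch separately, as follows. While at least $h$ of its points remain, choose a remaining point $c$ minimizing the distance $\rho$ to its $h$th nearest remaining point, counting $c$ itself. Remove those $h$ points as a cluster with center $c$ and radius $\rho$. Finally, number the clusters of all batches so that $\rho_1\le\dots\le\rho_m$.

Computing the distances within batches costs $O(n^{1.5}d)$. Each of the at most $n^{0.6}$ clusters then costs $O(n)$, using linear time selection. Each batch leaves fewer than $h$ points over, which proves (a).

For (b), suppose $\|z(a,x,y)\|\le1/6$, and write $\Delta=\|x-c_a\|+\rho_a$. Then $\Delta\le\|x-y\|+2\rho_a\le\Delta/6+2\rho_a$, and so
\[
\|x-y\|\le\Delta/6\le2\rho_a/5 .
\]
Fix $y\in C_a$ and a batch. Let $W$ be the set of points of $X_a$ in that batch lying within distance $2\rho_a/5$ of $y$. We claim that $|W|<h$.

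Suppose not, and consider the first cluster removed from the batch that meets $W$. Its index is at least $a$, so its radius is at least $\rho_a$. Just before its removal, all of $W$ remained. Since $W$ has diameter less than $\rho_a$, any point of $W$ would have been a center of smaller radius. This contradicts the greedy choice.

Summing over $y$ and over batches bounds the number of triples by $n\lceil\sqrt n\rceil h=O(n^{1.9})$.
\end{proof}

\section{Summing a polynomial over all tiles}\label{sec:sums}
\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Write $R=R(D,\ell)$. In this proof, operation counts omit factors $(d\log n)^{O(1)}$. Note that $n^2/g^2\ge n^{1.98}$.

The members of $\cL$ are handled directly, at total cost $n^{1.9}R\le n^{1.93}$.

For $y\in X$, let $\psi_y\in\R^R$ list the values at $By$ of the monomials of degree at most $\ell$. For $x\in X_a$, let $\phi_{a,x}\in\R^R$ list the coefficients of the polynomial
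\[
w\longmapsto P\!\left(\frac{Bx-w}{\|x-c_a\|+\rho_a}\right).
\]
Each of these vectors costs at most $R^2$ to compute. There are $O(n^{1.6})$ of them, so the total is $O(n^{1.66})$.

We have $P(Bz(a,x,y))=\langle\phi_{a,x},\psi_y\rangle$. The sum over the tile given by groups $I$ and $J$ is therefore
\[
\Bigl\langle\sum_{x\in I}\phi_{a,x},\ \sum_{y\in J}\psi_y\Bigr\rangle .
\]
For fixed $a$, these numbers are the entries of the product of a $\lceil|X_a|/g\rceil\times R$ matrix and an $R\times N$ matrix, where $N=\lceil h/g\rceil\ge n^{0.39}$. Since $R\le N^{0.1}(D+1)^4$, this product splits into $O((D+1)^4n/(gN))$ products of the shape in Lemma~\ref{lem:cop}. Its cost is thus $nN/g\le2nh/g^2$. There are at most $n/h$ values of $a$, and the lemma follows.
\end{proof}

\section{An estimator built from tile sums}\label{sec:additive}
In this section we prove Lemma~\ref{lem:additive}. We begin with one stage of dimension reduction.

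\begin{lemma}\label{lem:stage}
Let $B$ be a $D\times d$ matrix with $D\le d$ and $\|Bz\|\le2$ for all $z\in\cZ\cup\cL$. Let $k$ and $p$ be integers with $20\log n\le k\le d$ and $1\le p\le\log n$, and suppose $R(D,4p)\le n^{0.03}(D+1)^4$. In $n^2g^{-2}(d\log n)^{O(1)}$ operations one can find $S\in\{-1,1\}^{k\times D}$ such that
\[
\err(S/\sqrt k,\,Bz)\le72\,g^{1/p}\sqrt{\frac{\log n}{k}}\qquad\text{for all }z\in\cZ\cup\cL .
\]
\end{lemma}
\begin{proof}
Let $q=\lceil(\log n)/p\rceil$ and $r=pq$. Then $\log n\le r\le2\log n\le k/10$, so Lemma~\ref{lem:Y} applies to each vector $Bz/2$ with this value of $r$. Write $Y_z=Y(Bz/2)$ and define
\[
\Psi=\sum_{T}\Bigl(\sum_{z\in T}Y_z^{\,p}\Bigr)^{q},
\]
where the outer sum runs over tiles.

Suppose the next entry of $S$ is a uniform sign. For each tile, Minkowski's inequality in $L^q$ and Lemma~\ref{lem:Y}(c) give
\begin{equation}\label{eq:mink}
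\Bigl\|\sum_{z\in T}(Y'_z)^{p}\Bigr\|_q\le\sum_{z\in T}\|Y'_z\|_{pq}^{\,p}\le\sum_{z\in T}Y_z^{\,p}.
\end{equation}
Raising to the power $q$ and summing over tiles shows that the expected new value of $\Psi$ is at most its current value. We evaluate $\Psi$ for both signs and keep a sign giving the smaller value. By Lemma~\ref{lem:Y}(b), moving to a new row does not increase $\Psi$ either.

There are at most $n^3$ tiles, so by Lemma~\ref{lem:Y}(a) we start with $\Psi\le n^3g^{2q}(20rk)^r$. At the end, every $z$ satisfies $Y_z^{\,r}\le\Psi$. Hence
\[
k^2\err(S/\sqrt k,\,Bz/2)^2\le Y_z\le n^{3/r}g^{2/p}\cdot20rk\le320\,g^{2/p}k\log n .
\]
The error bound follows, since $\err(\cdot,Bz)=4\,\err(\cdot,Bz/2)$ and $4\sqrt{320}<72$.

To evaluate $\Psi$, expand the polynomial $P(w)=Y(w/2)^p$, which has degree at most $4p$. This takes $R(D,4p)^2(d\log n)^{O(1)}$ operations. Obtain the tile sums from Lemma~\ref{lem:sums}, raise each to the power $q$, and add. We do this $2kD$ times in all.
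\end{proof}

\begin{remark}
\textup{The union bound needs a moment of order $pq\approx\log n$, but only the $p$th power is ever expanded into monomials. Inequality \eqref{eq:mink} requires no independence among the pairs in a tile. The price of grouping is the factor $g^{1/p}$ in the error.}
\end{remark}

While the dimension is large we can afford a large value of $g^{1/p}$. This lets us take $p$ small, which offsets the larger number of variables.

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
Set
\[
\gamma=2^{-12},\qquad g=\lfloor n^{\gamma\beta}\rfloor,\qquad k_*=\lceil72^2\eta^{-2}\log n\rceil,\qquad t_j=\tau^{2^j},\qquad D_j=k_*t_j^4 .
\]
If $d\le D_0$, output the identity. Otherwise let $J$ be the largest index with $D_J<d$. Start with $B$ equal to the identity. For $j=J,J-1,\dots,0$, apply Lemma~\ref{lem:stage} with
\[
k=D_j,\qquad p=\Bigl\lceil\frac{\gamma\beta\log n}{\log t_j}\Bigr\rceil,
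\]
and replace $B$ by $SB/\sqrt k$. Output the final $B$, which has $D_0=O(\tau^4\eta^{-2}\log n)$ rows.

Since $g^{1/p}\le t_j$, stage $j$ changes each $\|Bz\|^2$ by at most
\[
72\,t_j\sqrt{\frac{\log n}{k_*t_j^4}}\le\frac{\eta}{t_j}.
\]
As $\sum_j1/t_j<1$, the total change is at most $\eta$. In particular, $\|Bz\|\le2$ holds before every stage, as Lemma~\ref{lem:stage} requires. The conditions on $k$ and $p$ are immediate.

It remains to check the bound on $R(D,4p)$. Write $t=t_j$, $\lambda=\log(t/\eta)\ge2$, and $u=4\gamma(\log n)/\lambda$. Since $t\ge\tau$, we have $\beta\le(\log t)/\lambda$, and so $4(p-1)\le u$. The input dimension of the stage satisfies
\[
D\le D_{j+1}\le2\cdot72^2\eta^{-2}t^8\log n .
\]
Using $\eta^{-2}t^8\le2^{8\lambda}$ and $\lambda\le2^\lambda$, we get $D/u\le2^{24+9\lambda}$. Hence $3(1+D/u)\le2^{26+9\lambda}\le2^{22\lambda}$. By \eqref{eq:rank},
\[
R(D,4p)\le(D+1)^4\,2^{22\lambda u}=(D+1)^4n^{88\gamma}\le(D+1)^4n^{0.03}.
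\]
There are at most $\log d$ stages, each taking $n^{2-2\gamma\beta}(d\log n)^{O(1)}$ operations.
\end{proof}

\appendix
\section*{Appendix}
\section{Linear dependence on $d$}
We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:poly} by applying the latter only in small dimensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $d\ge2$. Let $L=\lceil\log d\rceil$, $\eps_1=\eps/(8L)$, and $K_1=1/\eps_1$. With these parameters, Theorem~\ref{thm:poly} has $\theta=1/2$ and outputs at most $k_1=O(\eps_1^{-3}\log n)$ rows.

Split the coordinates into $\lceil d/k_1\rceil$ chunks of size at most $k_1$. In each round, pair up the chunks, leaving one alone if their number is odd. For each pair, restrict the current points to its coordinates and compute an $\eps_1$-embedding of the restricted set. Repeated points are first removed by sorting, and the set is padded back to $n$ points. The output coordinates form a new chunk.

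Each round is a block-diagonal linear map that changes every squared distance by a factor in $[1-\eps_1,1+\eps_1]$. After at most $L$ rounds one chunk remains, and the accumulated factor lies in $[1-\eps/8,\,1+\eps/4]$. We have made at most $d$ calls, each in dimension at most $2k_1$. Their total cost is $d\cdot n^{2-\Omega(1)}k_1^{O(1)}$.

Finally, apply Theorem~\ref{thm:poly} to the resulting points, in dimension at most $k_1$, with parameters $\eps/2$ and $K$. This costs $n^{2-\Omega(\theta)}k_1^{O(1)}$ and gives $O(K\eps^{-2}\log n)$ rows. Since $(1+\eps/4)(1+\eps/2)\le1+\eps$ and $(1-\eps/8)(1-\eps/2)\ge1-\eps$, the composed map is an $\eps$-embedding of $X$. Multiplying out its matrix takes $dLk_1^{O(1)}$ further operations.
\end{proof}

\end{document}
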